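\documentclass[12pt]{amsart}

\usepackage{amssymb,amscd}

\advance\textheight1cm

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cc}{\mathfrak c}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gp}{gp}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title[Open cones and the nilpotence conjecture]{Open cones and the\\
Nilpotence Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the nilpotence conjecture for monoid rings,
over all regular coefficient rings at once, based on a Mayer-Vietoris
sequence for open convex cones.
\end{abstract}

\maketitle

Let $M$ be an additive submonoid of a rational vector space. A natural
number $c$ defines the dilation $m\mapsto cm$ of $M$ and hence an
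endomorphism $c_*$ of $K_i(R[M])$ for every ring $R$. Gubeladze
conjectured that this action of $\NN$ is nilpotent on
$K_i(R[M])/K_i(R)$ if $R$ is regular and $M$ has no nontrivial units.
He proved this for fields of characteristic $0$ in \cite{G2}, using
\cite{G1} and Corti\~nas' solution of the KABI conjecture. In
\cite{G3} he passed from fields to regular $\QQ$-algebras by means of
Witt vector actions, \'etale localization and Popescu's theorem.
Corti\~nas, Haesemeyer, Walker and Weibel found a second proof for
fields of characteristic $0$ \cite{CHWW1} and extended it to all
regular rings \cite{CHWW2,CHWW3}. Their method needs toric resolution
of singularities, $cdh$-descent, and the comparison of $K$-theory with
cyclic or topological cyclic homology.

The proof below needs none of these tools and does not assume the case
of fields. Beyond the classical properties of $K$-groups we quote one
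result, the general Mayer-Vietoris theorem of Land and Tamme
\cite{LT}. We start from a free monoid and enlarge its cone one ray at
a time. An elementary computation of $\Tor$ groups (Lemma \ref{ray})
shows that, in the limit over the dilations, the $K$-groups never
change. The outcome is

\begin{theorem}\label{main}
Let $R$ be a regular ring or, more generally, a $K$-regular ring. Let
$M$ be a submonoid of a $\QQ$-vector space in which only $0$ is
invertible. Then for all $i\in\ZZ$, $z\in K_i(R[M])$ and natural
numbers $c_1,c_2,\ldots\ge2$ one has
$$
(c_1\cdots c_j)_*(z)\in K_i(R),\qquad j\gg0.
$$
\end{theorem}

For regular $R\supset\QQ$ and $i\ge0$ this is \cite[Theorem 1]{G3}.
For $K$-regular rings it was known under a flatness hypothesis
\cite[Theorem 0.1]{CHWW3}. That paper also covers noncommutative
coefficients and non-affine toric schemes, which are not considered
here.

\medskip\noindent\emph{Conventions}. Rings are commutative and unital.
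Monoids are written additively, and $x^m$ is the monomial with
exponent $m$. The sets of nonnegative integers and reals are $\ZZ_+$
and $\RR_+$. We fix the sequence $\cc=c_1,c_2,\ldots$ and write
$d_j=c_1\cdots c_j$. For a submonoid $N\subset\QQ^r$ let
$$
N^{\cc}=\bigcup_{j\ge1}d_j^{-1}N.
$$
The letter $L$ denotes the group $(\ZZ^r)^{\cc}$.

A ring homomorphism is a \emph{$K$-equivalence} if it induces
isomorphisms on $K_i$ for all $i\in\ZZ$. A ring $R$ is
\emph{$K$-regular} if $R\to R[X_1,\ldots,X_n]$ is a $K$-equivalence
for all $n$. We use three classical facts, due to Bass and Quillen;
see \cite{Q} and \cite[Chapters III--V]{W}. The functors $K_i$ commute
with filtered colimits. Regular rings are $K$-regular. Finally, there
are exact sequences, natural in the ring $\Lambda$,
$$
0\to K_i(\Lambda)\to K_i(\Lambda[X])\oplus K_i(\Lambda[X^{-1}])\to
K_i(\Lambda[X^{\pm1}])\to K_{i-1}(\Lambda)\to0.
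$$
Comparing them for $\Lambda=R$ and $\Lambda=R[X_1,\ldots,X_n]$, we see
that if $R$ is $K$-regular then so is $R[X^{\pm1}]$. Hence so is
$R[\ZZ^{\cc}]$, an increasing union of copies of $R[X^{\pm1}]$.

An \emph{open cone} is a nonempty open convex set $\sigma\subset\RR^r$
that does not contain $0$ and is stable under multiplication by
positive reals. Its closure may contain lines. We attach to it
$$
I(\sigma)=\bigoplus_{m\in\sigma\cap L}Rx^m,\qquad
A(\sigma)=R\oplus I(\sigma)\subset R[L].
$$
So $A(\sigma)$ is an augmented $R$-algebra with augmentation ideal
$I(\sigma)$. In the lemmas the coefficient ring $R$ is arbitrary.

\medskip Here is the quoted result.

\begin{theorem}[{\cite[Corollary 1.4]{LT}}]\label{LT}
Suppose that a commutative square of rings
$$
\begin{CD}
A@>>>B\\
@VVV@VVV\\
A'@>>>B'
\end{CD}
$$
satisfies the following conditions:
\begin{itemize}
\item[(i)] the associated sequence $0\to A\to A'\oplus B\to B'\to0$ is
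exact,
\item[(ii)] $\Tor^A_n(A',B)=0$ for $n>0$, and the multiplication map
$A'\otimes_AB\to B'$ is bijective.
\end{itemize}
Then the square of nonconnective $K$-theory spectra is homotopy
cartesian. In particular, there is a long exact sequence
$$
\cdots\to K_i(A)\to K_i(A')\oplus K_i(B)\to K_i(B')\to
K_{i-1}(A)\to\cdots,
$$
and $A\to A'$ is a $K$-equivalence if and only if $B\to B'$ is.
\end{theorem}

\noindent\emph{Notice.} In \cite{LT} this is stated for ring spectra.
Condition (i) says that the square is a pullback of ring spectra, and
(ii) says that $B'$ is the derived tensor product. No map in the
square has to be surjective. The proof is formal: perfect
$A$-complexes embed in a category whose $K$-theory is $K(A')\oplus
K(B)$, condition (ii) identifies the quotient with perfect
$B'$-complexes, and the localization theorem applies. It involves
neither monoids nor trace maps nor $cdh$-descent.

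\begin{lemma}\label{flat}
Let $\sigma\subset\tau$ be open cones, $A=A(\sigma)$ and
$I=I(\sigma)$. Then $I$ is a flat $A$-module and the multiplication
map $I\otimes_AI(\tau)\to I(\tau)$ is bijective. In particular,
$I^2=I$.
\end{lemma}

\begin{proof}
Choose $a\in\sigma\cap\ZZ^r$ and put $a_j=a/d_j$. Since
$a_j-a_{j+1}\in\sigma\cap L$, the free $A$-modules $x^{a_j}A\subset I$
form an increasing sequence. If $m\in\tau\cap L$ then
$m-a_j\in\tau\cap L$ for $j\gg0$, because $\tau$ is open. Thus
$I(\tau)=\bigcup_jx^{a_j}I(\tau)$. The case $\tau=\sigma$ gives
$I=\bigcup_jx^{a_j}A$, so $I$ is flat. Multiplication maps
$x^{a_j}A\otimes_AI(\tau)$ bijectively onto $x^{a_j}I(\tau)$, and it
remains to take the colimit over $j$.
\end{proof}

\begin{lemma}\label{excision}
Let $\sigma$ be an open cone and let $B$ be a ring that contains
$A=A(\sigma)$ as a subring and $I=I(\sigma)$ as an ideal. Then $B\to
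B/I$ is a $K$-equivalence if and only if $R\to A$ is.
\end{lemma}

\begin{proof}
We apply Theorem \ref{LT} with $A'=A/I=R$ and $B'=B/I$. Condition (i)
is clear. From $I^2=I$ we get $I\otimes_A(B/I)=0$. So, by Lemma
\ref{flat}, $I\otimes_AB=I\otimes_AI=I$. Hence tensoring the flat
resolution $I\to A$ of $R$ with $B$ yields the inclusion $I\to B$.
This proves (ii). Finally, $A\to R$ is a $K$-equivalence if and only
if its section $R\to A$ is.
\end{proof}

Lemma \ref{excision} is an instance of the excision theorem of Suslin
and Wodzicki \cite{SW}; see \cite{T} for this way of proving it. The
next lemma is the main step.

\begin{lemma}\label{ray}
Let $\sigma\subset\RR^r$ be an open cone and let $u\in\ZZ^r$ be a
nonzero vector with $\RR u\cap\sigma=\emptyset$. Consider the open
cones
$$
\sigma_+=\sigma+\RR_+u,\qquad\sigma_-=\sigma-\RR_+u,\qquad
\sigma_0=\sigma+\RR u.
$$
If $R\to A(\sigma)$ and $R\to A(\sigma_0)$ are $K$-equivalences, then
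so is $R\to A(\sigma_+)$.
\end{lemma}

\begin{proof}
Write $A,A_+,A_-,A_0$ for the rings attached to
$\sigma,\sigma_+,\sigma_-,\sigma_0$, and put $I=I(\sigma)$. We check
that Theorem \ref{LT} applies to the square of inclusions
$$
\begin{CD}
A@>>>A_-\\
@VVV@VVV\\
A_+@>>>A_0.
\end{CD}
$$
We have $\sigma_+\cup\sigma_-=\sigma_0$ and, by convexity,
$\sigma_+\cap\sigma_-=\sigma$. This gives (i), and also the following
identifications of $A$-modules:
$$
P:=A_+/A=I(\sigma_0)/I(\sigma_-),\qquad
Q:=A_-/A=I(\sigma_0)/I(\sigma_+).
$$
We claim that
\begin{equation}\label{tor}
T:=\Tor_n^A(P,Q)=0\qquad\text{for every}\ n\ge0.
\end{equation}

Let $a\in\sigma\cap L$. Choose $v=u/d_j$ so small that $a+v\in\sigma$.
Multiplication by $x^{-v}$ preserves $I(\sigma_0)$ and $I(\sigma_-)$,
so it induces an $A$-linear endomorphism $f$ of $P$. In the same way
$x^v$ induces an $A$-linear endomorphism $g$ of $Q$. The elements
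$x^a$ and $x^{a+v}$ belong to $A$, and
$$
x^a=x^{a+v}f\quad\text{on}\ P,\qquad\qquad
x^{a+v}=x^ag\quad\text{on}\ Q.
$$
Let $h=\Tor_n^A(f,g)$. As $\Tor_n^A$ is an $A$-bilinear functor, we
obtain equalities of endomorphisms of $T$:
$$
x^a=\Tor_n^A(x^{a+v}f,1)=\Tor_n^A(f,x^{a+v})=\Tor_n^A(f,x^ag)=x^ah.
$$
Therefore $x^a=x^ah^k$ for all $k$. Now, if $m\in\sigma_0$ then
$m-kv\in\sigma_-$ for $k\gg0$, and so $P=\bigcup_k\Ker f^k$. Since
$\Tor$ commutes with filtered colimits, each element of $T$ is killed
by a power of $h$, and hence by $x^a$. As $a$ was arbitrary, $IT=0$.

Because $I=I^2$, it follows that $I\otimes_AT=0$. By Lemma \ref{flat},
applied to $\tau=\sigma_0$ and $\tau=\sigma_-$, the module $I$ is flat
and $I\otimes_AP=P$. Thus
$$
T=\Tor_n^A(I\otimes_AP,Q)=I\otimes_AT=0,
$$
which is (\ref{tor}).

By (\ref{tor}) the maps $\Tor_n^A(A,Q)\to\Tor_n^A(A_+,Q)$ are
bijective. That is, $A_+\otimes_AQ=Q$ and $\Tor_n^A(A_+,Q)=0$ for
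$n>0$. Tensoring $0\to A\to A_-\to Q\to0$ with $A_+$, we get
$\Tor_n^A(A_+,A_-)=0$ for $n>0$, together with an exact sequence
$$
0\to A_+\to A_+\otimes_AA_-\to Q\to0.
$$
Multiplication maps it to the exact sequence $0\to A_+\to A_0\to
Q\to0$, by the identity on both ends. This proves (ii).

Now suppose that the augmentation sends $z\in K_i(A_+)$ to $0\in
K_i(R)$. Then $z$ maps to $0$ in $K_i(A_0)=K_i(R)$. By the long exact
sequence, $z$ comes from $K_i(A)=K_i(R)$. Applying the augmentation
again, we find $z=0$.
\end{proof}

To return from cones to monoids we need some notation and a standard
fact. A submonoid $N$ of a rational vector space is \emph{affine
positive} if it is finitely generated and has no nontrivial units. It
generates a lattice $\gp(N)\cong\ZZ^r$, and $r$ is the \emph{rank} of
$N$. The cone $C(N)\subset\RR^r$ spanned by $N$ is rational and
polyhedral, has dimension $r$, and contains no line. For $r\ge1$ its
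interior $\sigma(N)$ is an open cone. We always form $L$,
$I(\sigma(N))$ and $A(\sigma(N))$ with respect to the lattice
$\gp(N)$.

\begin{lemma}\label{interior}
If $N\ne0$ is affine positive, then $\sigma(N)\cap L\subset N^{\cc}$.
\end{lemma}

\begin{proof}
It suffices to show that $nm\in N$ for $m\in\sigma(N)\cap\gp(N)$ and
all $n\gg0$. Let $m_1,\ldots,m_s$ generate $N$ and write $m=\sum
b_km_k$ with $b_k\in\ZZ$. Since $m$ is an interior point, we can also
write $dm=\sum p_km_k$ with strictly positive integers $d$ and $p_k$.
If $n=qd+t$ with $0\le t<d$, then $nm=\sum(qp_k+tb_k)m_k$. For $q\gg0$
all these coefficients are positive.
\end{proof}

\medskip\begin{proof}[Proof of Theorem \ref{main}]
The element $z$ comes from a finitely generated submonoid, so we may
take $M$ affine positive, of rank $r\ge1$, with $\gp(M)=\ZZ^r$. The
colimit of $R[M]\to R[M]\to\cdots$ along the dilations by
$c_1,c_2,\ldots$ is $R[M^{\cc}]$. The theorem therefore follows from
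the first of the two assertions
\begin{itemize}
\item[(a)] $R\to R[M^{\cc}]$ is a $K$-equivalence,
\item[(b)] $R\to A(\sigma(M))$ is a $K$-equivalence.
\end{itemize}
We prove both by induction on $r$, for all $K$-regular rings $R$
simultaneously. So assume them in ranks $1,\ldots,r-1$. (For $r=1$
nothing is assumed.)

\medskip\noindent\emph{Step 1. In rank $r$, assertions
\textup{(a)} and \textup{(b)} are equivalent.}

List the nonzero faces $F_1=C(M),F_2,\ldots,F_s$ of $C(M)$ in order of
nonincreasing dimension. For $0\le k\le s$ let $J_k\subset R[M^{\cc}]$
be the $R$-span of the monomials whose exponents lie in the relative
interior of one of $F_1,\ldots,F_k$. It is an ideal, because for
$m,m'\in C(M)$ every face containing $m+m'$ contains $m$. The rings
$B_k=R[M^{\cc}]/J_k$ form a chain of surjections
$$
R[M^{\cc}]=B_0\to B_1\to\cdots\to B_s=R.
$$
The monoid $M_k=M\cap F_k$ is affine positive, with $C(M_k)=F_k$ and
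$M_k^{\cc}=M^{\cc}\cap F_k$. By Lemma \ref{interior}, $B_{k-1}$
contains $A(\sigma(M_k))$ as a subring and the kernel of $B_{k-1}\to
B_k$ is $I(\sigma(M_k))$. So, by Lemma \ref{excision}, $B_{k-1}\to
B_k$ is a $K$-equivalence if and only if (b) holds for $M_k$. For
$k\ge2$ this is the case by induction. Since $M_1=M$, we conclude that
$B_0\to R$ is a $K$-equivalence if and only if (b) holds for $M$.

\medskip\noindent\emph{Step 2. Let $N$ and $N'=N+\ZZ_+u$ be affine
positive monoids, both with group $\ZZ^r$. If \textup{(b)} holds for
$N$, then it holds for $N'$.}

If $u\in C(N)$ then $\sigma(N')=\sigma(N)$. So let $u\notin C(N)$.
Also $-u\notin C(N)$, since $C(N')$ contains no line. Hence $\RR u\cap
C(N)=0$, which forces $r\ge2$. Choose a basis of $\ZZ^r$ whose last
vector spans $\RR u$, and let $\bar N\subset\ZZ^{r-1}$ be the
projection of $N$ along $u$. It is affine positive of rank $r-1$.
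Indeed, if $m,m'\in N$ and $m+m'\in\RR u$, then $m+m'=0$, and so
$m=m'=0$. In the notation of Lemma \ref{ray}, with $\sigma=\sigma(N)$,
we have
$$
\sigma_+=\sigma(N'),\qquad\sigma_0=\sigma(\bar N)\times\RR,
$$
because in each equality the two sides are open convex sets with the
same closure.

Let $B$ be the ring $A(\sigma(\bar N))$, formed over the $K$-regular
coefficient ring $S=R[\ZZ^{\cc}]$ instead of $R$. Viewing $\ZZ^{\cc}$
as the last coordinate of $L$, we have
$$
B=S\oplus I(\sigma_0)\ \supset\ R\oplus I(\sigma_0)=A(\sigma_0).
$$
By induction, $B\to B/I(\sigma_0)=S$ is a $K$-equivalence. By Lemma
\ref{excision}, so is $R\to A(\sigma_0)$. Lemma \ref{ray} now gives
(b) for $N'$.

\medskip\noindent\emph{Step 3. Both assertions hold for $M$.}

The cone $C(M)$ contains a basis of $\ZZ^r$. To see this, take a
primitive lattice vector $e_1\in\sigma(M)$, complete it to a basis
$e_1,\ldots,e_r$, and add a large multiple of $e_1$ to each of
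$e_2,\ldots,e_r$. Let $N_0$ be the free monoid on such a basis. The
ring $R[N_0^{\cc}]$ is an increasing union of polynomial rings over
$R$. Hence (a) holds for $N_0$ and, by Step 1, so does (b).

Let $m_1,\ldots,m_n$ generate $M$ and put $N_k=N_{k-1}+\ZZ_+m_k$.
These monoids have group $\ZZ^r$, and they are affine positive because
they lie in $C(M)$. By Step 2, (b) holds for all of them. But
$\sigma(N_n)=\sigma(M)$. So (b) holds for $M$, and Step 1 gives (a).
\end{proof}

\noindent\emph{Notice.} The geometric plan of this proof is
Gubeladze's. The monoids $M^{\cc}$, the reduction to interior points
by excision in Step 1, and the idea of changing the cone one ray at a
time (his \emph{pyramidal descent}) all come from his work; see
\cite[\S\S2,3]{G2}. In \cite{G1} he approaches the descent through the
Mayer-Vietoris sequence of a toric variety with two affine charts.
This leaves a problem about rings of $2\times2$ matrices, solved in
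\cite{G2} with cyclic homology. What is new here is Lemma \ref{ray},
which takes the place of both arguments. It was suggested by an idea
of Vaintrob: sheaves taken modulo those killed by the idempotent ideal
of interior monomials, as in almost mathematics, should be insensitive
to toric modifications. See \cite{V} and, for a theorem of this kind
on equivariant sheaves, \cite{KZ}. No result of these papers is used
above.

\begin{thebibliography}{CHWW3}

\bibitem[CHWW1]{CHWW1} G. Corti\~nas, C. Haesemeyer, M. E. Walker and
C. Weibel, \emph{The $K$-theory of toric varieties}, Trans. Amer.
Math. Soc. \textbf{361} (2009), 3325--3341.

\bibitem[CHWW2]{CHWW2} G. Corti\~nas, C. Haesemeyer, M. E. Walker and
C. Weibel, \emph{The $K$-theory of toric varieties in positive
characteristic}, J. Topol. \textbf{7} (2014), 247--286.

\bibitem[CHWW3]{CHWW3} G. Corti\~nas, C. Haesemeyer, M. E. Walker and
C. Weibel, \emph{The $K$-theory of toric schemes over regular rings of
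mixed characteristic}, in: Singularities, algebraic geometry,
commutative algebra, and related topics, Springer, Cham, 2018,
455--479.

\bibitem[G1]{G1} J. Gubeladze, \emph{Higher $K$-theory of toric
varieties}, $K$-Theory \textbf{28} (2003), 285--327.

\bibitem[G2]{G2} J. Gubeladze, \emph{The nilpotence conjecture in
$K$-theory of toric varieties}, Invent. Math. \textbf{160} (2005),
173--216.

\bibitem[G3]{G3} J. Gubeladze, \emph{Global coefficient ring in the
nilpotence conjecture}, Proc. Amer. Math. Soc. \textbf{136} (2008),
499--503.

\bibitem[KZ]{KZ} T. Kuwagaki and B. Zhang, \emph{Almost mathematics,
persistence modules, and Tamarkin category}, arXiv:2503.15933.

\bibitem[LT]{LT} M. Land and G. Tamme, \emph{On the $K$-theory of
pullbacks}, Ann. of Math. (2) \textbf{190} (2019), 877--930.

\bibitem[Q]{Q} D. Quillen, \emph{Higher algebraic $K$-theory: I},
Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

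\bibitem[SW]{SW} A. Suslin and M. Wodzicki, \emph{Excision in
algebraic $K$-theory}, Ann. of Math. (2) \textbf{136} (1992), 51--122.

\bibitem[T]{T} G. Tamme, \emph{Excision in algebraic $K$-theory
revisited}, Compos. Math. \textbf{154} (2018), 1801--1814.

\bibitem[V]{V} D. Vaintrob, \emph{Categorical logarithmic Hodge
theory, I}, arXiv:1712.00045.

\bibitem[W]{W} C. Weibel, \emph{The $K$-book: an introduction to
algebraic $K$-theory}, Grad. Stud. Math. \textbf{145}, Amer. Math.
Soc., 2013.

\end{thebibliography}

\end{document}
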